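\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage{dsfont}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\applied}[2]{\langle #1,#2\rangle}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathds{R}}
\newcommand{\N}{\mathds{N}}
\newcommand{\Q}{\mathds{Q}}
\newcommand{\Z}{\mathds{Z}}
\newcommand{\one}{\mathds{1}}

\begin{document}

\title[L\'evy's Theorem without regularity]{L\'evy's Theorem and the structure of positive matrix semigroups without regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all functions that occur as an entry of a semigroup of non-negative matrices over a countable index set, assuming neither continuity nor measurability. The possible positivity sets are exactly the countable unions of cosets of subgroups of $\R$ of countable index, intersected with $(0,\infty)$. As a consequence, every continuous entry is strictly positive or identically zero, however irregular the other entries are. This alternative holds for all entries if and only if the zero sets of the diagonal entries are measurable. We also show that, after a natural reduction, every such semigroup is the product of a standard semigroup and a group of weighted permutations.
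\end{abstract}

\maketitle

\section{Introduction}

Throughout, $I$ is a countable set. By a \emph{positive matrix semigroup} over $I$ we mean matrices $P(t)=(p_{ij}(t))_{i,j\in I}$, $t>0$, with entries in $[0,\infty)$ such that
\begin{equation}\label{eqn:ck}
p_{ij}(t+s)=\sum_{k\in I}p_{ik}(t)p_{kj}(s)\qquad(i,j\in I,\ t,s>0).
\end{equation}
No regularity in $t$ is part of this definition. We say that a function on $(0,\infty)$ satisfies \emph{L\'evy's alternative} if it is identically zero or strictly positive. Gerlach \cite[Thm 1.1]{gerlach} proved that all entries satisfy this alternative provided that all of them are continuous.

Without any hypothesis the alternative fails. Call a subgroup $H\subseteq\R$ \emph{large} if $\R/H$ is countable, and call its cosets \emph{large cosets}. Proper large subgroups can be constructed from a Hamel basis. For every large subgroup $H$ and every additive function $\alpha\colon\R\to\R$,
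\begin{equation}\label{eqn:shift}
p_{AB}(t)\coloneqq e^{\alpha(t)}\one_{\{A+t=B\}}\qquad(A,B\in\R/H)
\end{equation}
is a positive matrix semigroup, and $p_{AB}$ is positive only on one coset of $H$. Our main result shows that this example is the only source of zeros (see Theorems \ref{thm:representation} and \ref{thm:converse}).

\begin{thm}\label{thm:main}
A function $f\colon(0,\infty)\to[0,\infty)$ is an entry of a positive matrix semigroup over a countable index set if and only if it is an at most countable, possibly empty, sum
\begin{equation}\label{eqn:form}
f(t)=\sum_n\one_{C_n}(t)\,e^{\alpha_n(t)}f_n(t),
\end{equation}
where the $C_n$ are large cosets, the $\alpha_n\colon\R\to\R$ are additive and the $f_n\colon(0,\infty)\to(0,\infty)$ are continuous with $\inf_{t\geq1}f_n(t)>0$.

In particular, the sets $\{t>0:p_{ij}(t)>0\}$ that can occur are precisely the intersections of $(0,\infty)$ with countable unions of large cosets.
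\end{thm}

The \emph{row} of a state $k\in I$ is the family of functions $(p_{kl})_{l\in I}$, and its \emph{column} is $(p_{lk})_{l\in I}$. We call $k$ \emph{inner} if neither of them vanishes identically. L\'evy's Theorem now takes the following form.

\begin{thm}\label{thm:levy}
An entry $p_{ij}$ of a positive matrix semigroup satisfies L\'evy's alternative under each of the following conditions.
\begin{enumerate}[(a)]
\item The single function $p_{ij}$ is continuous, or merely upper semicontinuous.
\item The zero set of $p_{ij}$ is Lebesgue measurable or has the Baire property, and $i$ or $j$ is inner.
\item For every $k\in I$, the zero set of $p_{kk}$ is Lebesgue measurable or has the Baire property.
\item The set $I$ is finite.
\end{enumerate}
\end{thm}

Each of (a) and (c) contains \cite[Thm 1.1]{gerlach}, and (c) is clearly also necessary for the alternative to hold for all entries. If all row sums are $1$, then $j$ is inner whenever $p_{ij}\neq0$, so (b) is just a measurability condition on one zero set. In general the assumptions in (a) and (b) cannot be relaxed in the obvious ways, see Remark \ref{rem:sharp}.

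The semigroups themselves can be described as well. We call $P$ \emph{reduced} if every state is inner and no row is a constant multiple of another. Lemma \ref{lem:reduction} passes from an arbitrary semigroup to a reduced one. A semigroup $Q$ is \emph{standard} if $Q(t)$ tends entrywise to the identity as $t\downarrow0$. A matrix is \emph{monomial} if it has exactly one non-zero entry in each row and each column.

\begin{thm}\label{thm:factorization}
A positive matrix semigroup $P$ is reduced if and only if
\[P(t)=U(t)Q(t)\qquad(t>0),\]
where $Q$ is a standard positive matrix semigroup with continuous entries and $(U(u))_{u\in\R}$ is a one-parameter group of non-negative monomial matrices that commute with every $Q(t)$.
\end{thm}

The entries of measurable semigroups are listed in Corollary \ref{cor:measurable}; they need not be continuous. A version of our results for operator semigroups on sequence spaces is given in Corollary \ref{cor:operators}.

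\medskip

For Markov chains the alternative goes back to L\'evy \cite{levy1951}, with proofs by Austin and by Ornstein presented in \cite[\S II.1, \S II.5]{chung1967}. Chung \cite[Thm 10.1]{chung1963} treated standard semigroups without a condition on the row sums. Gerlach \cite{gerlach} supplied a complete proof and removed the condition at time zero. He also covered measurable semigroups that act on a sequence space with a complete and order continuous lattice norm, where continuity is automatic.

That measurable Markovian semigroups are continuous is due to Doob \cite{doob}, whose description of the limit at time zero is the model for our reduction. Regularity without the condition on row sums was studied by Jurkat \cite{jurkat} and in the theses \cite{cornish,ezekiel}. The continuity assertion in Corollary \ref{cor:measurable} belongs to this circle of results; we have not had access to the full texts of these three works and claim no priority for that assertion. The class of functions in the same corollary appears in Kingman's characterization of Markov transition probabilities \cite{kingman}, and Lemma \ref{lem:approximation} is modelled on his work.

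Without measurability, Bauer and Gerhold \cite{bauer} described real matrix semigroups in finite dimensions under a boundedness assumption. Gl\"uck \cite{glueck} showed that a positive semigroup on an atomic Banach lattice is strongly continuous if no non-zero vector is annihilated at all positive times and the local orbits are relatively compact. We impose no boundedness or compactness, and Theorem \ref{thm:factorization} identifies the discontinuities that can then occur.

\medskip

The proof has three steps. First, erasing loops from a path shows that a non-zero entry is positive at arbitrarily small times. Second, in a reduced semigroup a suitably conditioned process follows a single path with probability close to one, and rearranging pieces of this path shows that its return times generate a large subgroup. Third, on the cosets of this subgroup the entries are continuous up to a factor $e^{\alpha}$. No earlier version of L\'evy's Theorem is used.

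\section{Positive Matrix Semigroups}

For $A\subseteq\R$ we write $A^+\coloneqq A\cap(0,\infty)$. Large subgroups are uncountable, hence dense, and finite intersections of large subgroups are large. We need two more elementary facts.

\begin{lemma}\label{lem:large}
Let $C$ be a coset of a large subgroup $H$.
\begin{enumerate}[(a)]
\item A measurable set disjoint from $C$ is null. A set with the Baire property disjoint from $C$ is meagre.
\item If an additive function $\alpha$ is bounded above on the intersection of $C$ with a non-empty open interval, then it is linear on $H$, i.e.\ $\alpha(h)=\lambda h$ for some $\lambda\in\R$ and all $h\in H$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $D\subseteq H$ be countable and dense. If $A$ has positive measure, then $A+D$ has null complement by Lebesgue's density theorem. If moreover $A\cap C=\emptyset$, then $C$ lies in this complement. This is impossible because countably many translates of $C$ cover $\R$. The argument for category is the same.

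(b) For some $\delta>0$, $\alpha$ is bounded above on $H\cap(-\delta,\delta)$. Being odd, it is bounded there in modulus, say by $M$. Then $\abs{\alpha(h)}\leq M/n$ for $h\in H$ with $\abs h<\delta/n$. Hence $\alpha|_H$ extends to a continuous additive function on $\R$.
\end{proof}

The next lemma says that almost all of the time needed to pass from $i$ to $j$ can be spent in loops. As in Ornstein's argument, the point is that finitely many states carry most of the mass.

\begin{lemma}\label{lem:loops}
Let $p_{ij}(T)>0$ and $\eps>0$, and let a large subgroup $K_k$ be given for each $k\in I$. Then there are $n\geq1$, states $k_1,\dots,k_n$, times $\tau_0,\dots,\tau_n>0$ with sum $\tau<\eps$, and non-negative numbers $\ell_r\in K_{k_r}$ such that
\[p_{ik_1}(\tau_0)p_{k_1k_2}(\tau_1)\cdots p_{k_nj}(\tau_n)>0,\qquad T=\tau+\ell_1+\dots+\ell_n,\]
and $p_{k_rk_r}(\ell_r)>0$ whenever $\ell_r>0$.
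\end{lemma}
\begin{proof}
Give the pair $(t,k)$ the \emph{label} $(k,t+K_k)$. There are only countably many labels. Fix $0<\delta<T$ with $(2T+1)\delta<\eps$. For a finite set $\Lambda$ of labels let $A_\Lambda$ be the set of all $t\in(0,T)$ with
\[\sum_{k:\,(k,t+K_k)\notin\Lambda}p_{ik}(t)p_{kj}(T-t)<\delta\,p_{ij}(T).\]
Along an exhausting sequence of sets $\Lambda$, the sets $A_\Lambda$ increase to $(0,T)$. Lebesgue outer measure is continuous from below on arbitrary sets, so we can fix $\Lambda$ such that $A_\Lambda$ has outer measure greater than $T-\delta$.

Divide $(0,T]$ into $N$ intervals of equal length. Those that miss $A_\Lambda$ have total length less than $\delta$. From each of the others pick one point of $A_\Lambda$. Call these points $t_1<\dots<t_M$, and put $t_0\coloneqq0$ and $t_{M+1}\coloneqq T$. Give $(x_1,\dots,x_M)\in I^M$ the probability
\[p_{ix_1}(t_1)p_{x_1x_2}(t_2-t_1)\cdots p_{x_Mj}(T-t_M)\big/p_{ij}(T).\]
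The expected number of indices $m$ for which $(t_m,x_m)$ has a label outside $\Lambda$ is at most $\delta N$. We may therefore fix a sequence of positive probability in which at most $\#\Lambda+\delta N$ different labels occur.

Let $b_0\coloneqq0$. As long as $b_{r-1}<M$, let $a_r\coloneqq b_{r-1}+1$ and let $b_r$ be the last index having the same label as $a_r$. This ends with $b_n=M$. The labels at $a_1,\dots,a_n$ are distinct, so $n\leq\#\Lambda+\delta N$. Put
\[k_r\coloneqq x_{a_r}=x_{b_r},\quad\ell_r\coloneqq t_{b_r}-t_{a_r}\quad(1\leq r\leq n),\qquad\tau_r\coloneqq t_{b_r+1}-t_{b_r}\quad(0\leq r\leq n).\]
It only remains to estimate $\tau$. Each $\tau_r$ is at most $2T/N$ plus the length of the intervals between $t_{b_r}$ and $t_{b_r+1}$ that miss $A_\Lambda$. Hence
\[\tau\leq(n+1)\frac{2T}N+\delta\leq\frac{2T(\#\Lambda+1)}N+(2T+1)\delta,\]
which is less than $\eps$ for large $N$.
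\end{proof}

\begin{cor}\label{cor:rows}
A row or column that does not vanish identically is non-zero at every time $t>0$.
\end{cor}
\begin{proof}
Let $p_{ij}(T)>0$ and apply Lemma \ref{lem:loops} with $\eps=T$ and $K_k=\R$. Some $\ell_r$ is positive, and repeating this loop shows that $p_{ij}(t')>0$ for arbitrarily large $t'$. For $t<t'$, \eqref{eqn:ck} provides $k,l\in I$ with $p_{ik}(t)>0$ and $p_{lj}(t)>0$.
\end{proof}

We now describe the reduction. Choose a set $J$ containing exactly one inner state from each class of inner states with proportional rows. For an inner state $k$ let $[k]\in J$ and $\kappa_k>0$ be such that $p_{km}=\kappa_kp_{[k]m}$ for all $m\in I$. Define
\[\bar p_{ab}(t)\coloneqq\sum_{k:\,[k]=b}\kappa_k\,p_{ak}(t)\qquad(a\in I,\ b\in J).\]

\begin{lemma}\label{lem:reduction}
The functions $\bar p_{ab}$ are finite, and for $a,m\in I$, $c\in J$ and $t,s>0$,
\begin{equation}\label{eqn:reduction}
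p_{am}(t+s)=\sum_{b\in J}\bar p_{ab}(t)p_{bm}(s),\qquad\bar p_{ac}(t+s)=\sum_{b\in J}\bar p_{ab}(t)\bar p_{bc}(s).
\end{equation}
The semigroup $\bar P\coloneqq(\bar p_{ab})_{a,b\in J}$ is reduced, and $\bar p_{bb}=\sum_{[k]=b}p_{kk}$.
\end{lemma}
\begin{proof}
Only inner states contribute to the sum in \eqref{eqn:ck}, and grouping them gives the first identity. It implies that $\bar p_{ab}$ is finite, since the row of $b$ is not zero. Multiplying it by $\kappa_m$ and summing over $[m]=c$ gives the second identity.

By the first identity, a vanishing row or two proportional rows of $\bar P$ would give the same for the corresponding rows of $P$, contrary to the choice of $J$. If $c\in J$, then $p_{ac}\neq0$ for some $a\in I$, so the first identity yields $b\in J$ with $p_{bc}\neq0$. As $\bar p_{bc}\geq p_{bc}$, no column of $\bar P$ vanishes. Finally, $\kappa_kp_{bk}=p_{kk}$ whenever $[k]=b$.
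\end{proof}

The following lemma and the theorem after it are the core of the proof.

\begin{lemma}\label{lem:dominant}
Let $P$ be a reduced semigroup over $J$ and let $k\in J$. Then there are $R>0$, numbers $c_t(l)\in(0,\infty)$ and a $J$-valued process $(Y_t)_{0<t<R}$ with
\begin{equation}\label{eqn:Y}
\Pr(Y_{t_1}=l_1,\dots,Y_{t_n}=l_n)=p_{kl_1}(t_1)p_{l_1l_2}(t_2-t_1)\cdots p_{l_{n-1}l_n}(t_n-t_{n-1})\,c_{t_n}(l_n)
\end{equation}
for $t_1<\dots<t_n$, and a function $\xi\colon(0,R)\to J$, such that $\xi(t)=k$ for arbitrarily small $t$ and
\[\eps(t)\coloneqq\Pr\big(Y_t\neq\xi(t)\big)\to0\qquad(t\downarrow0).\]
\end{lemma}
\begin{proof}
\emph{Step 1: A process that charges all states.}
Choose rapidly decreasing weights $a_l>0$, normalized so that $\sum_{l,m}a_lp_{lm}(1)a_m=1$. For $0<t<1$ put
\[v_t(l)\coloneqq\sum_ma_mp_{ml}(t),\qquad w_t(l)\coloneqq\sum_mp_{lm}(1-t)a_m,\qquad\pi_t(l)\coloneqq v_t(l)w_t(l).\]
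These numbers are positive by Corollary \ref{cor:rows}, and they are finite because $\sum_l\pi_t(l)=1$. By \eqref{eqn:ck} and Kolmogorov's extension theorem there is a Markov process $(X_t)_{0<t<1}$ with
\[\Pr(X_{t_1}=l_1,\dots,X_{t_n}=l_n)=v_{t_1}(l_1)p_{l_1l_2}(t_2-t_1)\cdots p_{l_{n-1}l_n}(t_n-t_{n-1})w_{t_n}(l_n).\]

\emph{Step 2: For most $s$, the state $X_s$ is almost a function of $X_t$ when $t$ is near $s$.}
For rational $u\in(0,1)$, $m\in J$ and $0<t<u$ let
\[\Phi^{u,m}_t(l)\coloneqq p_{lm}(u-t)\,w_u(m)/w_t(l).\]
Then $\Phi_t^{u,m}(X_t)$ is the conditional probability of $\{X_u=m\}$ given the process up to time $t$, so it is a bounded martingale in $t$. Its second moment is increasing and its increments are orthogonal, so it is $L^2$-continuous outside a countable set. Let $G$ be the set of all $s\in(0,1)$ at which all these martingales with $u>s$ are $L^2$-continuous. Then $(0,1)\setminus G$ is countable.

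Let $s\in G$. The functions $\Phi_s^{u,m}$, $u>s$, separate the points of $J$. Indeed, if they all agree at $l$ and $l'$, then $p_{lm}(u-s)=\kappa p_{l'm}(u-s)$ with $\kappa=w_s(l)/w_s(l')$ for all $m$ and arbitrarily small $u-s$. By \eqref{eqn:ck} the two rows are proportional, whence $l=l'$.

Given a finite non-empty set $J_0\subseteq J$, collect finitely many pairs $(u,m)$ into a vector $\Phi_t$ such that $\Phi_s$ is injective on $J_0$. Let $\rho(l)$ be a point $l'\in J_0$ for which $\Phi_s(l')$ is nearest to $\Phi_t(l)$. Since $\Phi_t(X_t)\to\Phi_s(X_s)$ in probability, the upper limit of $\Pr(\rho(X_t)\neq X_s)$ as $t\to s$ is at most $\Pr(X_s\notin J_0)$. As $J_0$ is arbitrary, there are maps $\rho_t\colon J\to J$, depending on $s$, such that
\begin{equation}\label{eqn:rho}
\Pr\big(\rho_t(X_t)\neq X_s\big)\to0\qquad(t\to s).
\end{equation}

\emph{Step 3: The choice of $s$.}
Put $\gamma(t)\coloneqq\sum_l\pi_t(l)^2$. For $s\in G$ let $\nu_t$ be the distribution of $\rho_t(X_t)$, and let $\mu_t(m)\coloneqq\max\{\pi_t(l):\rho_t(l)=m\}\leq\nu_t(m)$, with $\max\emptyset\coloneqq0$. Then
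\begin{equation}\label{eqn:gamma}
\gamma(t)\leq\sum_m\mu_t(m)\nu_t(m)\leq\sum_m\nu_t(m)^2-\nu_t(k)\big(\nu_t(k)-\mu_t(k)\big).
\end{equation}
By \eqref{eqn:rho}, $\nu_t\to\pi_s$ in $\ell^1$ as $t\to s$. Hence $\gamma|_G$ is upper semicontinuous, and so its discontinuities form a meagre subset of $G$. Since $G$ is a dense $G_\delta$-subset of $(0,1)$, Baire's theorem shows that $\gamma|_G$ has uncountably many points of continuity.

Let $E_t\coloneqq\{X_t=k\}$. By \eqref{eqn:rho}, each $E_s$ with $s\in G$ is a limit, for the pseudometric $\Pr(A\triangle B)$, of events in the countably generated $\sigma$-algebra $\sigma(X_u:u\in\Q\cap(0,1))$. So for each $n$ we can split $G$ into countably many sets on each of which $\Pr(E_t\triangle E_{t'})<1/n$. All but countably many points of any subset of $\R$ are condensation points of that subset from the right. Thus all but countably many $s\in G$ have the following property:
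\begin{equation}\label{eqn:condensation}
\text{for all }\delta>0,\quad\{t\in(s,s+\delta):\Pr(E_s\triangle E_t)<\delta\}\text{ is uncountable.}
\end{equation}
Fix a point of continuity $s$ of $\gamma|_G$ that satisfies \eqref{eqn:condensation}. As $\pi_s(k)>0$, \eqref{eqn:gamma} forces $\nu_t(k)-\mu_t(k)\to0$ as $t\to s$ in $G$. Together with \eqref{eqn:rho} this gives states $l_t$ such that $\Pr(E_s\triangle\{X_t=l_t\})\to0$ as $t\to s$ in $G$.

Now condition on $E_s$ and put $Y_t\coloneqq X_{s+t}$ for $0<t<R\coloneqq1-s$. Then \eqref{eqn:Y} holds with $c_t(l)=w_{s+t}(l)/w_s(k)$. Let $\xi(t)$ be a most likely value of $Y_t$. We have shown that $\eps(t)\to0$ as $t\downarrow0$ outside a countable set $Z$. By \eqref{eqn:condensation}, every interval $(0,\delta)$ contains uncountably many $t$ with $\xi(t)=k$.

\emph{Step 4: Removing the exceptional set.}
Let $\eta>0$. Choose $y\notin Z$ with $\xi(y)=k$ such that $\eps(t)<\eta$ on $(0,y]\setminus Z$. For an arbitrary $z\in(0,y)$ choose $x\in(0,y-z)$ with $\xi(x)=k$, $x\notin Z$ and $x+z\notin Z$. With $l\coloneqq\xi(x+z)$ we obtain
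\begin{align*}
1-3\eta&<\Pr(Y_x=k,\,Y_{x+z}=l,\,Y_y=k)=p_{kk}(x)p_{kl}(z)p_{lk}(y-x-z)c_y(k)\\
&\leq p_{kl}(z)p_{lk}(y-z)c_y(k)=\Pr(Y_z=l,\,Y_y=k).
\end{align*}
Hence $\eps(z)<3\eta$.
\end{proof}

We call a state $k$ \emph{regular} if there are a large subgroup $H_k$ and an additive function $\alpha_k\colon\R\to\R$ such that $q_k(h)\coloneqq e^{-\alpha_k(h)}p_{kk}(h)$ satisfies
\begin{equation}\label{eqn:regular}
q_k(h)\geq\tfrac12\text{ for all }h\in H_k^+,\qquad q_k(h)\to1\text{ as }h\downarrow0\text{ in }H_k.
\end{equation}

\begin{thm}\label{thm:regular}
Every state $k$ of a reduced semigroup over $J$ is regular. If $J$ is finite, one can take $H_k=\R$. If $p_{kk}$ is measurable, one can take $H_k=\R$ and $\alpha_k$ linear.
\end{thm}
\begin{proof}
Write $p\coloneqq p_{kk}$ and use the notation of Lemma \ref{lem:dominant}. Choose $y$ with $\xi(y)=k$ and $\eps(t)<1/10$ on $(0,y]$. For times in $(0,y]$ we then have two facts. The process agrees with $\xi$ at any four given times with probability greater than $1/2$. And $\Pr(Y_t=l)>1/2$ implies $l=\xi(t)$. Let
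\[L\coloneqq\{0\}\cup\{t\in(0,y]:\xi(t)=k\}.\]

\emph{Step 1: The subgroup.}
If $0<x<x'$ belong to $L$, then
\[\Pr(Y_{x'-x}=k,\,Y_{x'}=k)=p(x'-x)p(x)c_{x'}(k)=\Pr(Y_x=k,\,Y_{x'}=k)>\tfrac12,\]
so $x'-x\in L$. Since $y\in L$, also $x-x'=-y+(y-(x'-x))\in-y+L$. Therefore $H\coloneqq L+y\Z$ is a group, and $H\cap[0,y]=L$. It contains arbitrarily small positive numbers, so it is dense.

Next let $0<x<x'<y$ with $\xi(x)=\xi(x')=l$, and choose $z\in L$ between $x$ and $x'$. Then
\begin{align*}
\tfrac12&<\Pr(Y_x=l,\,Y_z=k,\,Y_{x'}=l,\,Y_y=k)\\
&=\big[p_{kl}(x'-z)p_{lk}(z-x)\big]\big[p_{kl}(x)p_{lk}(y-x')\big]c_y(k)\\
&\leq p(x'-x)\,p(y-x'+x)\,c_y(k)=\Pr(Y_{x'-x}=k,\,Y_y=k),
\end{align*}
so $x'-x\in H$. Thus each level set of $\xi$ in $(0,y)$ lies in a single coset of $H$. Every coset meets $(0,y)$, so $H$ has index at most $\#J$ and is large. If $J$ is finite, then $H=\R$, because a divisible group has no proper subgroup of finite index.

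\emph{Step 2: The additive function.}
By \eqref{eqn:Y}, $p>0$ on $H\cap(0,y]$. Put $\psi\coloneqq\log p$ on this set and extend $\psi$ to $H$ by the rule $\psi(x+y)=\psi(x)+\psi(y)$. The defect
\[D(x,x')\coloneqq\psi(x+x')-\psi(x)-\psi(x')\]
is $y$-periodic in both variables and vanishes if one of them equals $y$. Let $x,x'\in H\cap(0,y)$. If $x+x'\leq y$, then
\begin{equation}\label{eqn:defect}
e^{-D(x,x')}=\Pr(Y_x=k\mid Y_{x+x'}=k)\geq1-\eps(x)-\eps(x+x'),
\end{equation}
so $0\leq D(x,x')\leq\log2$. If $x+x'>y$, then $D(x,x')=D(x',y-x')-D(x+x'-y,y-x')$, and both terms are of the first kind. Hence $\abs D\leq\log2$ on $H\times H$.

By Hyers' telescoping argument \cite{hyers}, the limit $\alpha(x)\coloneqq\lim_n2^{-n}\psi(2^nx)$ exists and is additive on $H$, and $\beta\coloneqq\psi-\alpha$ satisfies $\abs\beta\leq\log2$. We have $2\beta(x)=\beta(2x)-D(x,x)$, and $D(x,x)\to0$ as $x\downarrow0$ by \eqref{eqn:defect}. So the finite number $\lambda\coloneqq\limsup_{x\downarrow0}\abs{\beta(x)}$ satisfies $2\lambda\leq\lambda$, i.e.\ $\lambda=0$.

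Thus $q\coloneqq e^{-\alpha}p$ tends to $1$ at zero along $H^+$ and is at least $1/2$ on $H\cap(0,y]$. Moreover $q(y)=1$, so $q(h+y)\geq q(h)$, and the lower bound holds on all of $H^+$. Since $\R$ is divisible, $\alpha$ extends to an additive function on $\R$. This proves \eqref{eqn:regular}.

\emph{Step 3: The measurable case.}
For $0<x<y$ the quotient $p(x)p(y-x)/p(y)$ equals $\Pr(Y_x=k\mid Y_y=k)$. It is at least $4/5$ if $x\in L$ and at most $1/9$ otherwise. So if $p$ is measurable, then so is $H$. By Lemma \ref{lem:large}(a) the complement of $H$ is null, and therefore $H=H+H=\R$. Now $\psi$ and $\alpha$ are measurable, and a measurable additive function is linear.
\end{proof}

Regularity of the diagonal entries passes to the rows and columns.

\begin{lemma}\label{lem:cosets}
Suppose that every inner state of $P$ is regular. Let $k$ be inner, $i\in I$ and $C$ a coset of $H_k$. Then the restriction of $e^{-\alpha_k}p_{ik}$ to $C^+$ extends to a continuous function $F$ on $[0,\infty)$ with
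\begin{equation}\label{eqn:monotone}
F(t)\leq2F(t')\qquad(0\leq t\leq t'),
\end{equation}
and $F$ satisfies L\'evy's alternative on $(0,\infty)$. The same holds for $e^{-\alpha_k}p_{ki}$.
\end{lemma}
\begin{proof}
By transposition it suffices to treat $p_{ik}$. Denote the restriction by $F_{i,C}$. For $t<t'$ in $C^+$, \eqref{eqn:ck} gives
\[F_{i,C}(t')\geq q_k(t'-t)F_{i,C}(t).\]
By \eqref{eqn:regular}, this implies \eqref{eqn:monotone} on $C^+$. It also implies that $F_{i,C}$ has a finite right limit at $0$ and finite one-sided limits at each $t^*>0$, and that $F_{i,C}(t^*)$ lies between these limits if $t^*\in C$. The one-sided limits of such a function differ at only countably many points. Let $Z$ be the countable set of all these points, for all $i$ and all cosets $C$ of $H_k$.

Given $t^*>0$, choose $s\in(0,t^*)$ with $t^*-s\notin Z$. For $t\in C$ with $t>s$ we have
\[F_{i,C}(t)=e^{-\alpha_k(s)}\sum_{l\in I}p_{il}(s)F_{l,C-s}(t-s).\]
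Each term converges as $t\to t^*$. By \eqref{eqn:monotone}, it is dominated by twice its value at a fixed $t'\in C$ with $t'>t^*$. So $F_{i,C}$ has a limit at every point, and the continuous extension $F$ exists.

Suppose that $F\neq0$. Then $p_{ik}(T)>0$ for some $T\in C^+$. Let $\eps>0$ and apply Lemma \ref{lem:loops} with $K_l\coloneqq H_l$ for inner states $l$ and $K_l\coloneqq\R$ otherwise. The states $k_r$ are inner. By density we can choose $\ell_r'\in\ell_r+(H_{k_r}\cap H_k)$ with $0<\ell_r'<\eps/n$. Then $p_{k_rk_r}(\ell_r')>0$ by \eqref{eqn:regular}. Hence $p_{ik}(T')>0$ for $T'\coloneqq\tau+\ell_1'+\dots+\ell_n'$. As $T'\in C$ and $T'<2\eps$, \eqref{eqn:monotone} shows that $F>0$ on $[2\eps,\infty)$.
\end{proof}

We can now prove the necessity part of Theorem \ref{thm:main}, with some additional information.

\begin{thm}\label{thm:representation}
Let $P$ be a positive matrix semigroup over $I$ and let $i,j\in I$.
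\begin{enumerate}[(a)]
\item The entry $p_{ij}$ is of the form \eqref{eqn:form}.
\item If $i$ or $j$ is inner, there are a large subgroup $H$ and an additive function $\alpha$ such that, for each coset $C$ of $H$, the function $e^{-\alpha}p_{ij}$ agrees on $C^+$ with a continuous function satisfying L\'evy's alternative.
\item If $I$ is finite, one can take $C_n=H=\R$. If all diagonal entries are measurable, one can take $C_n=H=\R$ and $\alpha_n$, $\alpha$ linear.
\end{enumerate}
\end{thm}
\begin{proof}
Add two new states $\iota,\omega$ to the reduced semigroup $\bar P$ of Lemma \ref{lem:reduction} by setting
\[\bar p_{\iota b}\coloneqq\bar p_{ib},\qquad\bar p_{b\omega}\coloneqq p_{bj}\quad(b\in J),\qquad\bar p_{\iota\omega}\coloneqq p_{ij},\]
with the column of $\iota$ and the row of $\omega$ equal to zero. By \eqref{eqn:reduction} this is a positive matrix semigroup. Its inner states are the elements of $J$, and they are regular by Theorem \ref{thm:regular}.

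For $k\in J$ and $C\in\R/H_k$ let $F_{k,C}$ and $F'_{k,C}$ be the functions that Lemma \ref{lem:cosets} provides for $\bar p_{\iota k}$ and $\bar p_{k\omega}$. Then
\[p_{ij}(t)=\sum_{k\in J}\bar p_{\iota k}(t/2)\bar p_{k\omega}(t/2)=\sum_{k\in J}\sum_{C\in\R/H_k}\one_{2C}(t)\,e^{\alpha_k(t)}F_{k,C}(t/2)F'_{k,C}(t/2).\]
Here $2C=\{2t:t\in C\}$ is a coset of the large subgroup $2H_k$. Omitting the vanishing terms and using \eqref{eqn:monotone}, we obtain (a).

If $i$ is inner, then $p_{ij}=\kappa_i\bar p_{[i]\omega}$, and (b) follows from Lemma \ref{lem:cosets}. If $j$ is inner, we transpose $P$ first. Assertion (c) follows from the last two statements of Theorem \ref{thm:regular}, because each $\bar p_{bb}$ is a countable sum of diagonal entries of $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:levy}]
We may assume that $p_{ij}\neq0$.

(a) Suppose that $p_{ij}(t_0)=0$. Then $p_{ij}(t)\to0$ as $t\to t_0$. The sum \eqref{eqn:form} is not empty, and its first term shows that $\alpha_1(t)\to-\infty$ as $t\to t_0$ in $C_1$. In particular, $\alpha_1$ is bounded above on $C_1$ near $t_0$. By Lemma \ref{lem:large}(b) it is affine on $C_1$, hence also bounded below near $t_0$. This is a contradiction.

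(b) If $p_{ij}$ had a zero, then by Theorem \ref{thm:representation}(b) its zero set and its positivity set would each be disjoint from a large coset. By Lemma \ref{lem:large}(a) both would be null, or both meagre, although their union is $(0,\infty)$.

(c) If $p_{kk}\neq0$, then $k$ is inner, so $p_{kk}$ is strictly positive by (b). Let $p_{ij}(T)>0$ and $0<\eps<T$, and apply Lemma \ref{lem:loops} with $K_k=\R$. Some $\ell_r$ is positive, so $p_{k_rk_r}$ is strictly positive. Inserting a loop of arbitrary length at $k_r$ shows that $p_{ij}(t)>0$ for all $t>\tau$, and $\tau<\eps$.

(d) This is immediate from Theorem \ref{thm:representation}(c).
\end{proof}

For the factorization we assemble the functions of Lemma \ref{lem:cosets} into a semigroup with two parameters.

\begin{proof}[Proof of Theorem \ref{thm:factorization}]
If $P=UQ$ as stated, then $Q(t)=P(t)U(-t)=U(-t)P(t)$. So a vanishing row, a vanishing column or two proportional rows of $P$ would give the same for $Q$, which is impossible as $Q$ is standard.

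Conversely, let $P$ be reduced. All its states are regular by Theorem \ref{thm:regular}.

\emph{Step 1: Normalization.}
Write $k\approx l$ if $\alpha_k-\alpha_l$ is linear on some large subgroup; this is an equivalence relation. Suppose that $p_{kl}(u)>0$ for some $u$. Applying Lemma \ref{lem:cosets} to $p_{kl}$ once with the state $k$ and once with the state $l$, we see that $e^{\alpha_k-\alpha_l}$ agrees on $(u+(H_k\cap H_l))^+$ with a quotient of strictly positive continuous functions. By Lemma \ref{lem:large}(b), $k\approx l$.

Fix a representative of each equivalence class and subtract a linear function from each $\alpha_k$ so that it agrees on a large subgroup with the function of its representative. Then $\alpha_k=\alpha_l$ on a large subgroup whenever $p_{kl}\neq0$. We still have $q_k(h)\to1$. Lemma \ref{lem:cosets} also remains valid, except that on a bounded interval the constant $2$ in \eqref{eqn:monotone} is replaced by one that depends only on $k$ and the interval.

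\emph{Step 2: A two-parameter semigroup.}
For $u\in\R$ let $V_{kl}(u,\cdot)$ be the continuous function on $[0,\infty)$ with
\begin{equation}\label{eqn:Vrow}
V_{kl}(u,t)=e^{-\alpha_k(t-u)}p_{kl}(t)\qquad\big(t\in(u+H_k)^+\big).
\end{equation}
The analogous function formed with $\alpha_l$ and $H_l$ agrees with it on a dense set by Step 1, hence everywhere. So
\begin{equation}\label{eqn:Vcolumn}
V_{kl}(u,t)=e^{-\alpha_l(t-u)}p_{kl}(t)\qquad\big(t\in(u+H_l)^+\big).
\end{equation}
In particular, $V(t,t)=P(t)$ for $t>0$, and $V_{kl}(u+h,t)=e^{\alpha_l(h)}V_{kl}(u,t)$ for $h\in H_l$.

Let $s>0$. For $t\in(u+H_k)^+$, \eqref{eqn:Vrow} and \eqref{eqn:ck} yield
\[\sum_mV_{km}(u,t)p_{ml}(s)=V_{kl}(u+s,t+s).\]
By \eqref{eqn:monotone} for the row of $k$ and dominated convergence, this holds for all $t\geq0$. For $t'\in(u'+H_l)^+$ we conclude from \eqref{eqn:Vcolumn} that
\[\sum_mV_{km}(u,t)V_{ml}(u',t')=e^{-\alpha_l(t'-u')}V_{kl}(u+t',t+t')=V_{kl}(u+u',t+t').\]
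Dominated convergence, now with \eqref{eqn:monotone} for the column of $l$, extends the equality of the outer terms to all $t'\geq0$. Hence
\[V(u,t)V(u',t')=V(u+u',t+t')\qquad(u,u'\in\R,\ t,t'\geq0).\]

\emph{Step 3: The factors.}
Put $U(u)\coloneqq V(u,0)$ and $Q(t)\coloneqq V(0,t)$. These matrices commute, $U(t)Q(t)=P(t)$ for $t>0$, and $Q$ is a semigroup with continuous entries and limit $U(0)$ at zero. The matrix $U(0)$ is idempotent with diagonal entries $\lim_{h\downarrow0}q_k(h)=1$. Thus $U_{kl}(0)\geq2U_{kl}(0)$ for $k\neq l$, so $U(0)$ is the identity. Therefore $Q$ is standard and $U$ is a group.

Finally, for each $k$ there is $m$ with $U_{km}(u)U_{mk}(-u)>0$. If $U_{km'}(u)>0$, then $U_{mm'}(0)\geq U_{mk}(-u)U_{km'}(u)>0$, so $m'=m$. The same argument applies to the columns, so $U(u)$ is monomial.
\end{proof}

\section{Matrix Semigroups with Prescribed Entries}

In this section we show that every function of the form \eqref{eqn:form} occurs. We call a function an \emph{entry} if it is an entry of some positive matrix semigroup over a countable set.

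\begin{lemma}\label{lem:operations}
The product of two entries is an entry. If $f_n$ are entries and $c_n\geq0$ are such that $f\coloneqq\sum_nc_nf_n$ is finite everywhere, then $f$ is an entry. If the given semigroups are continuous, then so are all entries of the resulting semigroups, with the possible exception of $f$.
\end{lemma}
\begin{proof}
For products, take the tensor product of the two semigroups. For sums, let $f_n=p^{(n)}_{i_nj_n}$ with pairwise disjoint index sets $I_n$. Add to the block diagonal sum of these semigroups a state $\iota$ with zero column and a state $\omega$ with zero row, and set
\[p_{\iota k}\coloneqq c_np^{(n)}_{i_nk},\qquad p_{k\omega}\coloneqq p^{(n)}_{kj_n}\quad(k\in I_n),\qquad p_{\iota\omega}\coloneqq f.\]
Equation \eqref{eqn:ck} follows from the same equation for each block.
\end{proof}

The next proof uses an infinite product of independent two-state chains, a device due to Blackwell \cite{blackwell}.

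\begin{lemma}\label{lem:approximation}
Let $f\colon(0,\infty)\to(0,\infty)$ be lower semicontinuous, and suppose that $f(t)\geq e^{-\beta t}$ for some $\beta\geq0$ and all large $t$. Then $f$ is an entry of a positive matrix semigroup all of whose other entries are continuous.
\end{lemma}
\begin{proof}
Let $\lambda_\nu>0$, $\nu\in\N$, satisfy $\sum_\nu e^{-\lambda_\nu t}<\infty$ for all $t>0$. Take as index set the finite subsets of $\N$ together with $\N$ itself, and define
\[p_{AB}(t)\coloneqq\prod_{\nu\in B}e^{-\lambda_\nu t}\prod_{\nu\in A\setminus B}(1-e^{-\lambda_\nu t})\]
for finite $B\subseteq A$, and $p_{AB}\coloneqq0$ otherwise. If the elements of $A$ have independent exponential lifetimes with rates $\lambda_\nu$, this is the probability that $B$ is the set of survivors at time $t$. That set is almost surely finite by the Borel--Cantelli lemma, so \eqref{eqn:ck} holds. All entries are continuous, and
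\[\theta(t)\coloneqq p_{\N\emptyset}(t)=\prod_\nu(1-e^{-\lambda_\nu t})\in(0,1).\]

We arrange that $\theta\leq f$ on $(0,1]$. Let $m_n>0$ be the minimum of $f$ on $[1/(n+1),1]$. Choose $b_n\geq n$ with $\exp(-e^{b_n/n})\leq m_n$, and let $(\lambda_\nu)$ contain $N_n\coloneqq\lceil e^{2b_n/n}\rceil$ copies of $b_n$ for each $n$. The summability condition holds since $N_ne^{-b_nt}\leq2e^{-nt/2}$ for $n\geq4/t$. For $1/(n+1)<t\leq1/n$ we get
\[\theta(t)\leq(1-e^{-b_n/n})^{N_n}\leq\exp(-e^{b_n/n})\leq f(t).\]

Define $g$ on $(0,1)$ by $g(e^{-t})\coloneqq f(t)e^{\beta t}/\theta(t)$. Then $c\coloneqq\inf g>0$, and with $g(0)\coloneqq g(1)\coloneqq c$ the function $g$ is lower semicontinuous on $[0,1]$. So it is the pointwise limit of continuous functions $0<g_1<g_2<\cdots$. Inductively, let $B_n$ be a Bernstein polynomial of the positive function $\frac12(g_n+g_{n+1})-B_1-\dots-B_{n-1}$, of such high degree that
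\[g_n<B_1+\dots+B_n<g_{n+1}.\]
Then $g=\sum_nB_n$, and each $B_n$ is a combination of the functions $x^a(1-x)^b$ with non-negative coefficients. Consequently
\[f(t)=\sum_{a,b\geq0}c_{ab}\,\theta(t)\,e^{-(\beta+a)t}(1-e^{-t})^b\]
with $c_{ab}\geq0$. The functions $\theta$, $e^{-(\beta+a)t}$ and $1-e^{-t}$ are entries of continuous semigroups, so Lemma \ref{lem:operations} applies.
\end{proof}

\begin{thm}\label{thm:converse}
Every finite-valued function of the form \eqref{eqn:form} is an entry. For every countable family of large cosets $C_n$ there is an entry whose positivity set is $(\bigcup_nC_n)^+$.
\end{thm}
\begin{proof}
The function $\one_{C_n}e^{\alpha_n}$ is an entry by \eqref{eqn:shift}, and $f_n$ is an entry by Lemma \ref{lem:approximation}. Now apply Lemma \ref{lem:operations}. For the second assertion take $\sum_n2^{-n}\one_{C_n}$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}. In the measurable case the description becomes simpler.

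\begin{cor}\label{cor:measurable}
A function $f\colon(0,\infty)\to[0,\infty)$ is an entry of a positive matrix semigroup with measurable entries if and only if either $f=0$, or $f$ is lower semicontinuous and strictly positive with
\[\liminf_{t\to\infty}t^{-1}\log f(t)>-\infty.\]
For the necessity it suffices that the diagonal entries are measurable. In that case $p_{ij}$ is continuous whenever $i$ or $j$ is inner.
\end{cor}
\begin{proof}
By Theorem \ref{thm:representation}(c), each entry is a countable sum of continuous functions $e^{\lambda_nt}f_n(t)$ with $f_n$ as in \eqref{eqn:form}. This gives the necessity, and continuity follows from parts (b) and (c) of the same theorem. The sufficiency is Lemma \ref{lem:approximation}.
\end{proof}

For example, $1+\one_{(1,\infty)}$ is an entry of a measurable semigroup. So even for measurable semigroups, Theorem \ref{thm:levy} is not a combination of automatic continuity with \cite[Thm 1.1]{gerlach}.

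\begin{rem}\label{rem:sharp}
(a) The indicator function of $(0,\infty)\setminus\{1\}$ is an entry. Indeed, let $(\phi_n)_{n\in\N}\colon\R\to\Q^\N$ be an injective $\Q$-linear map. The non-empty sets among
\[\{t:\phi_1(t-1)=\dots=\phi_{n-1}(t-1)=0,\ \phi_n(t-1)=q\}\qquad(n\in\N,\ q\in\Q\setminus\{0\})\]
are large cosets that partition $\R\setminus\{1\}$, so Theorem \ref{thm:converse} applies. Hence upper semicontinuity cannot be replaced by lower semicontinuity in Theorem \ref{thm:levy}(a), and the assumption on $i$ or $j$ cannot be omitted in Theorem \ref{thm:levy}(b).

(b) Countability of the index set is essential. Over $[0,\infty)\cup\{\omega\}$, the formulas $p_{xy}(t)\coloneqq\one_{\{y=x+t\}}$, $p_{x\omega}(t)\coloneqq f(x+t)$ and $p_{\omega\,\cdot}\coloneqq0$ define a semigroup with $p_{0\omega}=f$, for an arbitrary function $f\geq0$.
\end{rem}

\section{Operator Semigroups on Sequence Spaces}

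We use the terminology of \cite[Sec 3]{gerlach}. A \emph{sequence space} $E$ is a vector sublattice of $\R^\N$ that contains every unit vector $e^k$. A sequence in $E$ \emph{converges in order} if it is order bounded and converges in each coordinate to an element of $E$. A linear operator or functional is \emph{sequentially order continuous} if it preserves this convergence. On $c_0$ and on $\ell^p$ for $1\leq p<\infty$, all positive operators and functionals have this property.

The following corollary extends \cite[Thm 1.2]{gerlach}, where all matrix entries are assumed to be continuous.

\begin{cor}\label{cor:operators}
Let $(T_t)_{t>0}$ be a semigroup of positive, sequentially order continuous operators on a sequence space $E$. Let $x\in E$ be positive and let $\phi$ be a positive, sequentially order continuous functional. Then $f(t)\coloneqq\applied{\phi}{T_tx}$ is of the form \eqref{eqn:form}. It satisfies L\'evy's alternative under each of the following conditions.
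\begin{enumerate}[(a)]
\item The function $f$ is upper semicontinuous.
\item For every $k\in\N$ the set $\{t>0:(T_te^k)_k=0\}$ is Lebesgue measurable or has the Baire property.
\end{enumerate}
\end{cor}
\begin{proof}
Every $z\in E$ is the order limit of the partial sums of $\sum_kz_ke^k$. By order continuity, $p_{ij}(t)\coloneqq(T_te^i)_j$ therefore satisfies \eqref{eqn:ck}, and
\[f(t)=\sum_{i,j}x_i\,\applied{\phi}{e^j}\,p_{ij}(t).\]
By Lemma \ref{lem:operations}, $f$ is an entry. So Theorem \ref{thm:main} gives the form \eqref{eqn:form}, and Theorem \ref{thm:levy}(a) settles case (a). In case (b), every $p_{ij}$ satisfies L\'evy's alternative by Theorem \ref{thm:levy}(c), and hence so does $f$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bauer} B.~Bauer and S.~Gerhold. A characterization of real matrix semigroups. \emph{Research in Mathematics}, 11(1):2289203, 2024.

\bibitem{blackwell} D.~Blackwell. Another countable Markov process with only instantaneous states. \emph{Ann. Math. Statist.}, 29:313--316, 1958.

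\bibitem{chung1963} K.~L. Chung. On the boundary theory for Markov chains. \emph{Acta Math.}, 110:19--77, 1963.

\bibitem{chung1967} K.~L. Chung. \emph{Markov Chains with Stationary Transition Probabilities}. Springer, second edition, 1967.

\bibitem{cornish} A.~G. Cornish. \emph{(1) Continuous parameter semigroups of positive matrices. (2) Inequalities for $p$-functions}. PhD thesis, Imperial College London, 1973.

\bibitem{doob} J.~L. Doob. Topics in the theory of Markoff chains. \emph{Trans. Amer. Math. Soc.}, 52:37--64, 1942.

\bibitem{ezekiel} G.~J. Ezekiel. \emph{Some analytic properties of semigroups of positive matrices, transition matrices, $p$-functions and semi-$p$-functions}. Master's thesis, Memorial University of Newfoundland, 1983.

\bibitem{gerlach} M.~Gerlach. A generalization of L\'evy's Theorem on positive matrix semigroups. arXiv:2401.03487, 2024.

\bibitem{glueck} J.~Gl\"uck. Automatic time continuity of positive matrix and operator semigroups. arXiv:2502.13625, 2025.

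\bibitem{hyers} D.~H. Hyers. On the stability of the linear functional equation. \emph{Proc. Nat. Acad. Sci. U.S.A.}, 27:222--224, 1941.

\bibitem{jurkat} W.~B. Jurkat. On semi-groups of positive matrices I, II. \emph{Scripta Math.}, 24, 1959.

\bibitem{kingman} J.~F.~C. Kingman. Markov transition probabilities V. \emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete}, 17:89--103, 1971.

\bibitem{levy1951} P.~L\'evy. Syst\`emes markoviens et stationnaires. Cas d\'enombrable. \emph{Ann. Sci. \'Ecole Norm. Sup. (3)}, 68:327--381, 1951.

\end{thebibliography}

\end{document}
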